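\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Factorization in augmentation ideals]{Factorization in the augmentation ideal of a group algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Willis proved that every element of a closed ideal of finite codimension in $L^1(G)$, for $G$ $\sigma$-compact, is a sum of two products of elements of the ideal. We show that one product is not enough in general. For a non-abelian free group, no proper closed ideal of finite codimension factors. The augmentation ideal also fails to factor for every acylindrically hyperbolic group and every non-amenable linear group, with the discrete topology. In the other direction, all closed ideals of finite codimension factor when $G/G^0$ is amenable, and so for every connected group.
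\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivations}
An algebra $B$ is said to {\it factor} if every element of $B$ is a product of two elements of $B$. By Cohen's theorem \cite{Co59}, this holds for a Banach algebra with a bounded approximate identity, and hence for the group algebra $L^1(G)$ of a locally compact group. The next algebras to consider are the closed ideals of finite codimension in $L^1(G)$, starting from the augmentation ideal
\[ L^1_0(G)=\Big\{ f\in L^1(G): \int_G f=0\Big\}. \]
Their factorization properties enter into automatic continuity problems for group algebras (see \cite{Wi89}).

If $G$ is amenable, these ideals have bounded approximate identities \cite{Re68, LRW73}, and so they factor. If $G$ is not amenable, no proper one has a bounded approximate identity \cite{Re68, Wi82a}. Willis nevertheless showed that every element of $L^1_0(G)$ is a sum of four products \cite{Wi82b}. Using random walks, he later proved that for $\sigma$-compact $G$ every closed ideal of finite codimension is the sum of a closed left ideal and a closed right ideal, each with a bounded one-sided approximate identity \cite{Wi01}. Thus two products suffice.

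This leaves the problem of whether one product suffices. To our knowledge, it has not been decided for the augmentation ideal of any non-amenable group. The same gap occurs for test functions: every element of $C_c^{\infty}(\mathbb R^n)$ is a finite sum of convolutions, but for $n\geq 2$ not always a single one \cite{RST78, DM78}.

We answer the problem in the negative. We also show that factorization does not force amenability, since it holds for all connected groups.

\subsection{Main results}
Ideals are two-sided unless stated otherwise. For a discrete group we write $\ell^1(G)$ and $\ell^1_0(G)$. A non-invertible element $f\in \ell^1(G)$ is {\it irreducible} if in every factorization $f=ab$ in $\ell^1(G)$, one of $a,b$ is invertible. We call an infinite subset $T\subset G$ {\it thin} if there is a constant $C$ such that
\begin{equation}\label{eqn thin}
 |T\cap xTy|\leq C \quad \mbox{for all } (x,y)\in G\times G \mbox{ with } (x,y)\neq (1,1).
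\end{equation}

\begin{theorem}[=Theorem \ref{thm irreducible}]\label{thm intro irreducible}
Let $G$ be a discrete group containing a non-abelian free subgroup and a thin subset. Then every proper closed ideal of finite codimension in $\ell^1(G)$ contains irreducible elements, and hence does not factor.
\end{theorem}

Non-abelian free groups satisfy the hypotheses. Passing to quotients, we obtain:

\begin{corollary}[=Corollary \ref{cor classes}]\label{cor intro classes}
Let $G$ be a discrete group which is either acylindrically hyperbolic, or non-amenable and linear over some field. Then $\ell^1_0(G)$ does not factor.
\end{corollary}

\begin{remark}
The number two in Willis's theorem is therefore optimal. The irreducible elements come from Baire's theorem, and they form a comeagre subset of a non-empty open subset of the ideal.
\end{remark}

For a locally compact group $G$, let $G^0$ be the identity component.

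\begin{theorem}[=Theorem \ref{thm connected}]\label{thm intro connected}
Suppose that $G/G^0$ is amenable, and let $I$ be a closed ideal of finite codimension in $L^1(G)$. For every null sequence $(f_n)$ in $I$, there exist $a\in I$ and a null sequence $(b_n)$ in $I$ with $f_n=a*b_n$ for all $n$. In particular, $I$ factors.
\end{theorem}

\begin{remark}
Banach algebras which factor without having bounded approximate units were constructed in \cite{Wi92a}. By Theorem \ref{thm intro connected}, $L^1_0(\mathrm{SL}_2(\mathbb R))$ is such an algebra.
\end{remark}

\subsection{Application to Lie groups}
The two directions combine to a criterion.

\begin{corollary}[=Corollary \ref{cor criterion}]
Let $G$ be a Lie group whose component group $G/G^0$ is linear. Then $L^1_0(G)$ factors if and only if $G/G^0$ is amenable.
\end{corollary}

For instance, for $n\geq 2$ the augmentation ideal of $\mathrm{SL}_n(\mathbb R)$ factors, while that of its lattice $\mathrm{SL}_n(\mathbb Z)$ does not.

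\subsection{Guiding examples}

\begin{example}(Sums of squares \cite{Wi82b})
Let $\mu$ be a probability measure on a discrete group $G$. The Taylor coefficients of $\sqrt{1-z}$ are absolutely summable, so $1-\mu$ is a square in $\ell^1_0(G)$. These elements span $\ell^1_0(G)$. Hence no linear functional detects a failure of factorization. The functional in our proof will depend on the proposed factors.
\end{example}

\begin{example}(The role of the free subgroup)
Let $s_1,s_2,s_3\in G$ be free generators of a free subgroup, and let $\omega$ be a primitive cube root of unity. Then $f=s_1+\omega s_2+\omega^2s_3$ lies in $\ell^1_0(G)$, and $\|xf\|\geq \|x\|$ for all $x\in\ell^1(G)$ by Lemma \ref{lem free regular}. So a non-invertible left factor of $f$ is never a limit of invertible elements. The left factor in Cohen's construction is always such a limit.
\end{example}

\begin{example}(The role of the thin set)
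Let $F$ be a non-abelian free group and $G=F\times \mathbb Z/2\mathbb Z$, so that $\ell^1(G)\cong \ell^1(F)\oplus\ell^1(F)$. The identity $(f_1,f_2)=(f_1,1)(1,f_2)$ gives non-trivial factorizations on an open set. A thin set excludes this behaviour. Note that a group with non-trivial centre has no thin subset.
\end{example}

\subsection{Relations of key results}
An arrow below points from a result to a result whose proof uses it.
\[
\xymatrix@C=1.2em@R=1.5em{
\txt{Convolutions on thin sets\\ (Lemma \ref{lem diffuse})}\ar[d] & & \txt{Mautner's argument\\ (Lemma \ref{lem mautner})}\ar[d]\\
\txt{Distance to products\\ (Proposition \ref{prop distance})}\ar[d] & \txt{Regular elements\\ (Section \ref{ss regular})}\ar[dl] & \txt{Orthogonal factors\\ (Proposition \ref{prop orthogonal})}\ar[d]\\
\txt{Theorem \ref{thm intro irreducible}} & \txt{Sums of right ideals\\ (Proposition \ref{prop decomposition})}\ar[r] & \txt{Theorem \ref{thm intro connected}}
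}
\]

\subsection{Organization of the article}
Part \ref{part discrete} treats discrete groups. Section \ref{s prelim} collects facts on non-invertible elements, and Section \ref{s thin} constructs thin sets. The main estimate is proved in Section \ref{s distance} and applied in Section \ref{s failure}.

Part \ref{part connected} treats groups with amenable component group. Section \ref{s decomposition} writes the ideal as a finite sum of right ideals, and Section \ref{s factorization} merges the resulting products into one.

\part{Discrete groups}\label{part discrete}

\section{Preliminaries}\label{s prelim}

\subsection{General notions}
In Part \ref{part discrete}, $G$ is a discrete group and $A=\ell^1(G)$, with complex scalars and norm $\|\cdot\|$. We write convolution as juxtaposition and identify $g\in G$ with the point mass at $g$. Let $A^{\times}$ be the group of invertible elements. For $\phi\in\ell^{\infty}(G)$ and $a\in A$, set $\langle\phi,a\rangle=\sum_g\phi(g)a(g)$.

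\begin{lemma}\label{lem functional}
Let $a\in A$ be non-invertible. There exist $\phi,\psi\in \ell^{\infty}(G)$ of norm one, with $\phi(1)=\psi(1)=1$, such that $\phi$ annihilates $aA$ and $\psi$ annihilates $Aa$.
\end{lemma}

\begin{proof}
The algebra $A$ embeds unitally in the group von Neumann algebra, which is finite. Hence a one-sided inverse in $A$ is two-sided, as observed by Kaplansky \cite{Ka69}. So $aA$ and $Aa$ are proper one-sided ideals. By the Neumann series, each has distance $1$ from the identity. Now apply the Hahn--Banach theorem.
\end{proof}

\begin{lemma}\label{lem flat}
Let $I\subset A$ be a subspace of finite codimension, let $T\subset G$ be infinite and let $n\geq 1$. There exists $\eta\in I$ supported on $T$ with $\|\eta\|=1$ and $\|\eta\|_{\infty}\leq 1/n$.
\end{lemma}

\begin{proof}
Choose $n$ disjoint subsets of $T$ of cardinality $1+\dim A/I$. Each supports an element of $I$ of norm one. Take the average of these elements.
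\end{proof}

\subsection{Regular elements}\label{ss regular}
We call $f\in A$ {\it regular} if there is $c>0$ such that $\|xf\|\geq c\|x\|$ and $\|fx\|\geq c\|x\|$ for all $x\in A$. The regular elements form an open set.

\begin{lemma}\label{lem factors of regular}
If $ab$ is regular and $a,b$ are non-invertible, then neither $a$ nor $b$ lies in the closure $\overline{A^{\times}}$.
\end{lemma}

\begin{proof}
Suppose $u_n\to a$ with $u_n\in A^{\times}$. As $a$ is not invertible, $\|u_n^{-1}\|\to\infty$. The unit vectors $x_n=u_n^{-1}/\|u_n^{-1}\|$ satisfy
\[ x_na=x_nu_n+x_n(a-u_n)\to 0. \]
Then $x_nab\to 0$, contrary to regularity. The argument for $b$ is symmetric.
\end{proof}

The next lemma is a form of an example of Willis, see \cite{Ch10}.

\begin{lemma}\label{lem free regular}
Let $\{s_i\}$ be a free basis of a subgroup $F\subset G$, and let $f=\sum_i c_is_i\in A$. Then $\|xf\|$ and $\|fx\|$ are at least $(\|f\|-2\|f\|_{\infty})\|x\|$ for all $x\in A$.
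\end{lemma}

\begin{proof}
Right multiplication by $f$ preserves each $\ell^1(gF)$, so for the first bound we may assume $x\in\ell^1(F)$. For a reduced word $z=ws_i$ ending in the letter $s_i$, choose $\phi(z)$ of modulus one with $\phi(z)x(w)c_i=|x(w)c_i|$. Set $\phi=0$ elsewhere. For a given reduced word $w$, the word $ws_i$ is reduced for all but at most one $i$. Hence
\[ \|xf\|\geq \mathrm{Re}\sum_{w}\sum_i x(w)c_i\phi(ws_i)\geq \sum_w|x(w)|\,(\|f\|-2\|f\|_{\infty}). \]
For the second bound, use the cosets $Fg$ and first letters.
\end{proof}

\section{Thin sets}\label{s thin}

\subsection{Convolutions on a thin set}
A convolution of two functions with small values puts little mass on a thin set. The proof is the counting argument of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST54}.

\begin{lemma}\label{lem diffuse}
Let $T$ satisfy (\ref{eqn thin}). Let $\alpha,\beta\in A$ be non-negative, with $\|\alpha\|,\|\beta\|\leq m$ and $\|\alpha\|_{\infty},\|\beta\|_{\infty}\leq\theta$. Then, for all $x,y\in G$,
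\[ \sum_{z\in xTy}(\alpha\beta)(z)\leq \sqrt{(1+C)m^3\theta}. \]
\end{lemma}

\begin{proof}
Let $W=xTy$, and regard $\alpha,\beta$ as measures. For $u\neq u'$, condition (\ref{eqn thin}) gives $|u^{-1}W\cap u'^{-1}W|\leq C$. By the Cauchy--Schwarz inequality,
\begin{align*}
\Big(\sum_v\beta(v)\alpha(Wv^{-1})\Big)^2&\leq m\sum_v\beta(v)\alpha(Wv^{-1})^2\\
&=m\sum_{u,u'}\alpha(u)\alpha(u')\beta(u^{-1}W\cap u'^{-1}W).
\end{align*}
In the last sum, the terms with $u=u'$ contribute at most $m^2\theta$, and the others at most $Cm^2\theta$.
\end{proof}

\subsection{Malnormal free subgroups}
A subgroup $F\subset G$ is {\it malnormal} if $F\cap xFx^{-1}$ is trivial for every $x\in G\setminus F$. We allow $F=G$.

\begin{proposition}\label{prop malnormal}
If $G$ has a malnormal non-abelian free subgroup $F$, then $G$ has a thin subset.
\end{proposition}

\begin{proof}
Let $g,h$ be two members of a free basis of $F$, let $t_i=g^{2^i}h^{2^i}$, and let $T=\{t_i:i\geq 1\}$. We verify (\ref{eqn thin}) with $C=2$. Suppose that $t\mapsto xty$ sends $t_i,t_j,t_k$ to $t_{i'},t_{j'},t_{k'}$, where $i>j>k$. Then
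\[ xt_it_k^{-1}x^{-1}=t_{i'}t_{k'}^{-1},\qquad xt_jt_k^{-1}x^{-1}=t_{j'}t_{k'}^{-1}. \]
Malnormality gives $x\in F$. Comparing exponent sums of $g$, we get $2^i-2^k=2^{i'}-2^{k'}$ and $2^j-2^k=2^{j'}-2^{k'}$. Hence $(i',j',k')=(i,j,k)$.

Put $p=2^i-2^k$ and $q=2^j-2^k$. The displayed equations now say that $g^{-2^k}xg^{2^k}$ commutes with $g^ph^p$ and with $g^qh^q$. These two elements do not commute, as $p>q>0$. Since a non-trivial element of a free group has cyclic centralizer, $x=1$. Then $y=1$ as well.
\end{proof}

\subsection{Zariski dense subgroups}

\begin{proposition}\label{prop zariski}
Let $\mathbf H$ be a linear algebraic group of dimension $d\geq 1$ over an algebraically closed field. Suppose that its identity component $\mathbf H^0$ has trivial centralizer in $\mathbf H$. Then every Zariski dense subgroup $G$ of $\mathbf H$ has a thin subset.
\end{proposition}

\begin{proof}
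For $(x,y)\neq(1,1)$ in $\mathbf H\times\mathbf H$, the equation $xty=t$ defines a proper closed subset of $\mathbf H^0$. Indeed, if it held on all of $\mathbf H^0$, then $y=x^{-1}$ and $x$ would centralize $\mathbf H^0$.

Let $k=2d+1$. Let $Z_1\subset(\mathbf H^0)^{2k}$ consist of the tuples whose first $k$ entries satisfy $xty=t$ for a common pair $(x,y)\neq(1,1)$. Let $Z_2\subset(\mathbf H^0)^{2k}$ consist of the tuples of the form $(t_1,\ldots,t_k,xt_1y,\ldots,xt_ky)$. These sets are constructible, and
\[ \dim Z_1\leq 2d+k(d-1)+kd<2kd,\qquad \dim Z_2\leq 2d+kd<2kd. \]
So some non-zero regular function $P$ on $(\mathbf H^0)^{2k}$ vanishes on $Z_1\cup Z_2$.

We inductively choose a sequence of distinct elements of $G\cap\mathbf H^0$ such that substituting distinct terms for any subset of the variables of $P$ leaves a non-zero function. At each step, this only excludes finitely many proper closed subsets of $\mathbf H^0$. The choice is possible because $G\cap \mathbf H^0$ is dense in the irreducible variety $\mathbf H^0$. Let $T$ be the set of terms. Then no tuple of distinct elements of $T$ lies in $Z_1\cup Z_2$.

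Fix $(x,y)\neq(1,1)$ and let $W=\{t\in T: xty\in T\}$. By the condition on $Z_1$, fewer than $k$ elements of $W$ satisfy $xty=t$. For the other elements, take a maximal family of disjoint pairs $\{t,xty\}$. By the condition on $Z_2$, its union has fewer than $2k$ points. By maximality, the union contains $t$ or $xty$ whenever $t\in W$ and $xty\neq t$. Hence $|T\cap xTy|=|W|<5k$.
\end{proof}

\section{Distance to products}\label{s distance}

The idea of the main estimate is as follows. In a product $ab$, separate the few large values of $a$ and $b$ from the small ones. By Lemma \ref{lem diffuse}, the product of the small parts is negligible on translates of a thin set $T$. So, on these translates, $ab$ is close to an element of $a'A+Ab'$, where $a',b'$ are the large parts. Since the translates $xTy$ are almost disjoint, left and right multiplications act on them independently. When $a'$ and $b'$ are non-invertible, the two functionals from Lemma \ref{lem functional} can therefore be multiplied together.

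\begin{definition}
For $a\in A$ and $\theta>0$, let $a_{\theta}$ be the function which equals $a$ where $|a|\geq\theta$, and is zero elsewhere. For an integer $m\geq 1$, let
\[ \mathcal A_m=\{a\in A: \|a\|\leq m,\ \mbox{and } a_{\theta}\notin A^{\times} \mbox{ for all } 0<\theta\leq 1/m\}. \]
\end{definition}

The sets $\mathcal A_m$ increase with $m$. Since $a_{\theta}\to a$ as $\theta\to0$,
\begin{equation}\label{eqn cover}
A\setminus\overline{A^{\times}}\subset\bigcup_{m\geq 1}\mathcal A_m.
\end{equation}

\begin{proposition}\label{prop distance}
Let $T\subset G$ be thin. Let $f\in A$, $m\geq 1$ and $\delta>0$. There is a constant $L$ such that, for all $a,b\in\mathcal A_m$ and all $\eta\in A$ supported on $T$,
\[ \|f+\eta-ab\|\geq\|\eta\|-\delta-L\|\eta\|_{\infty}. \]
\end{proposition}

\begin{proof}
We first fix the constants. Let $C$ be as in (\ref{eqn thin}). Choose an integer $K$ with $7m^2/K\leq\delta/2$, and a finite set $E\subset G$ with $\sum_{g\notin E}|f(g)|\leq\delta/2$. Put $D(\theta)=(1+4m/\theta)^{2K+2}$. Choose $1/m=\theta_0>\theta_1>\cdots>\theta_K>0$ such that
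\begin{equation}\label{eqn thresholds}
D(\theta_j)\sqrt{(1+C)m^3\theta_{j+1}}\leq m^2/K\qquad(0\leq j<K).
\end{equation}
Let $D=D(\theta_K)$ and $L=2(|E|D+CD^2)$.

Now let $a,b,\eta$ be given. The functions $a_{\theta_{j+1}}-a_{\theta_j}$ have disjoint supports, and likewise for $b$. So there is an index $0\leq j<K$ for which the decomposition
\[ a=a'+a''+a''',\qquad a'=a_{\theta_j},\quad a''=a_{\theta_{j+1}}-a_{\theta_j},\quad a'''=a-a_{\theta_{j+1}}, \]
and the corresponding decomposition of $b$ satisfy
\begin{equation}\label{eqn gap}
\|a''\|+\|b''\|\leq 2m/K.
\end{equation}
The elements $a'$ and $b'$ are non-invertible. By Lemma \ref{lem functional}, there are $\phi,\psi\in\ell^{\infty}(G)$ of norm one with
\[ \phi(1)=\psi(1)=1,\qquad \langle\phi,a'A\rangle=0,\qquad\langle\psi,Ab'\rangle=0. \]

Let $S$ be the smallest symmetric subset of $G$ containing $1$ and the supports of $a'$ and $b'$. Then $|S|\leq 1+4m/\theta_j$. Write $S^k$ for the set of products of $k$ elements of $S$, with $S^0=\{1\}$. The set $\Omega=S^{K+1}\times S^{K+1}$ has at most $D(\theta_j)\leq D$ elements.

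Remove from $T$ every $t$ such that $xty\in E$ for some $(x,y)\in\Omega$, and every $t$ such that $xty\in x'Ty'$ for some distinct $(x,y),(x',y')\in\Omega$. By (\ref{eqn thin}), at most $|E|D+CD^2=L/2$ elements are removed. Let $T'$ be the remaining set. The map
\[ S^{K+1}\times T'\times S^{K+1}\to G,\qquad (x,t,y)\mapsto xty \]
is injective, and its image does not meet $E$.

The sets $X_k=S^kT'S^k$ increase with $k$. Each element of $G$ lies in at most two of the sets $X_{k+1}\setminus X_{k-1}$ for $1\leq k\leq K$. We can thus fix $k$ in this range such that $Z=X_{k+1}\setminus X_{k-1}$ satisfies
\begin{equation}\label{eqn boundary}
\sum_{z\in Z}\big(|a(z)|+|b(z)|\big)\leq 4m/K.
\end{equation}
For $t\in T'$, choose $\sigma(t)$ of modulus one with $\sigma(t)\eta(t)=|\eta(t)|$. Define $\Phi\in\ell^{\infty}(G)$ to be zero outside $X_k$, and
\[ \Phi(xty)=\phi(x)\sigma(t)\psi(y)\qquad(x,y\in S^k,\ t\in T'). \]
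Then $\|\Phi\|_{\infty}\leq 1$.

\medskip\noindent
{\it Claim 1:} For $z\in G\setminus Z$, we have $\langle\Phi,a'z\rangle=\langle\Phi,zb'\rangle=0$.

\noindent
{\it Proof of Claim 1:} If $z\notin X_{k+1}$, then $Sz$ and $zS$ do not meet $X_k$, because $S$ is symmetric. Otherwise $z=xty$ with $x,y\in S^{k-1}$ and $t\in T'$. Then $a'x$ and $yb'$ are supported on $S^k$, and so
\[ \langle\Phi,a'z\rangle=\langle\phi,a'x\rangle\sigma(t)\psi(y)=0,\qquad \langle\Phi,zb'\rangle=\phi(x)\sigma(t)\langle\psi,yb'\rangle=0. \]

\medskip\noindent
{\it Claim 2:} $|\langle\Phi,ab\rangle|\leq\delta/2$.

\noindent
{\it Proof of Claim 2:} Write
\[ ab=\big(a'b+(a-a')b'\big)+\big(a''(b-b')+a'''b''\big)+a'''b'''. \]
By Claim 1 and (\ref{eqn boundary}), the first bracket contributes at most $4m^2/K$. By (\ref{eqn gap}), the second has norm at most $2m^2/K$. The support of $\Phi$ is covered by at most $D(\theta_j)$ sets of the form $xTy$, and the values of $a'''$ and $b'''$ have modulus below $\theta_{j+1}$. Hence Lemma \ref{lem diffuse}, applied to $|a'''|$ and $|b'''|$, and (\ref{eqn thresholds}) bound the contribution of the last term by $m^2/K$. The total is at most $7m^2/K\leq\delta/2$.

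\medskip
Finally, $\Phi$ vanishes on $E$, so $|\langle\Phi,f\rangle|\leq\delta/2$. Since $\Phi=\sigma$ on $T'$,
\[ \mathrm{Re}\langle\Phi,\eta\rangle\geq\|\eta\|-2\sum_{t\in T\setminus T'}|\eta(t)|\geq\|\eta\|-L\|\eta\|_{\infty}. \]
Pairing $\Phi$ with $f+\eta-ab$ and using Claim 2 gives the proposition.
\end{proof}

\section{Failure of factorization}\label{s failure}

\begin{theorem}\label{thm irreducible}
Suppose that $G$ contains a non-abelian free subgroup and a thin subset. Let $I$ be a proper closed ideal of finite codimension in $A$. Then the set $\mathcal O$ of regular elements in $I$ is non-empty and open in $I$, and the irreducible elements are comeagre in $\mathcal O$. In particular, $I$ does not factor.
\end{theorem}

\begin{proof}
The group $G$ contains a free subgroup of infinite rank. Apply Lemma \ref{lem flat} to a free basis of it, with $n=3$. By Lemma \ref{lem free regular}, the resulting element of $I$ is regular. So the open set $\mathcal O$ is non-empty.

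Let $P_m$ be the intersection of $I$ with the closure of $\{ab:a,b\in\mathcal A_m\}$. Let $f\in I$ and $\epsilon>0$, and let $L$ be given by Proposition \ref{prop distance} for a thin set $T$ and $\delta=\epsilon/4$. By Lemma \ref{lem flat}, there is $\eta\in I$ supported on $T$ with $\|\eta\|=\epsilon$ and $L\|\eta\|_{\infty}\leq\epsilon/4$. Then $f+\eta$ has distance at least $\epsilon/2$ from $P_m$. Hence the closed set $P_m$ has empty interior in $I$.

If $f\in\mathcal O$ is a product of two non-invertible elements, then $f\in\bigcup_mP_m$ by Lemma \ref{lem factors of regular} and (\ref{eqn cover}). So the irreducible elements are comeagre in $\mathcal O$, and they exist by Baire's theorem. As $I$ contains no invertible element, an irreducible element is not a product of two elements of $I$.
\end{proof}

For a closed normal subgroup $N$ of a locally compact group $G$, integration over $N$ gives a surjective homomorphism
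\begin{equation}\label{eqn quotient}
L^1_0(G)\to L^1_0(G/N).
\end{equation}
So factorization of the augmentation ideal passes to quotient groups.

\begin{corollary}\label{cor classes}
If $G$ is acylindrically hyperbolic, or non-amenable and linear, then $\ell^1_0(G)$ does not factor.
\end{corollary}

\begin{proof}
By (\ref{eqn quotient}), it suffices to find a quotient of $G$ to which Theorem \ref{thm irreducible} applies.

Let $G$ be acylindrically hyperbolic. By \cite{Os16} and \cite[Theorem 2.24 and Proposition 4.33]{DGO17}, $G$ has a finite normal subgroup $N$ and a subgroup $H=F\times N$, with $F$ free of rank two, such that $H\cap xHx^{-1}$ is finite for all $x\notin H$. As $F$ is torsion-free, $H/N\cong F$ is malnormal in $G/N$. Now use Proposition \ref{prop malnormal}.

Let $G$ be non-amenable and linear. Let $\mathbf H_1$ be the quotient of its Zariski closure, over an algebraically closed field, by the solvable radical. The centralizer $\mathbf Z$ of the semisimple group $\mathbf H_1^0$ in $\mathbf H_1$ is finite and normal. Set $\mathbf H=\mathbf H_1/\mathbf Z$. If $x\in\mathbf H_1$ has all its commutators with $\mathbf H_1^0$ in $\mathbf Z$, then these commutators are trivial by connectedness. So $\mathbf H^0$ has trivial centralizer in $\mathbf H$.

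The kernel of $G\to\mathbf H$ is virtually solvable. The image is therefore non-amenable, and in particular $\dim\mathbf H\geq 1$. It has a thin subset by Proposition \ref{prop zariski}. It also has a finitely generated non-amenable subgroup, which contains a non-abelian free group by the Tits alternative \cite{Ti72}.
\end{proof}

\part{Groups with amenable component group}\label{part connected}

Until Corollary \ref{cor criterion}, $G$ is a locally compact group with $G/G^0$ amenable, and $I$ is a closed ideal of finite codimension in $L^1(G)$. Juxtaposition denotes convolution in the measure algebra $M(G)$, and group elements are identified with point masses. A closed right ideal of $L^1(G)$ is stable under right multiplication by $M(G)$, and likewise on the left. We use two classical results.

\begin{theorem}\label{thm classical}
\begin{enumerate}
\item {\rm(\cite{Co59}, \cite[\S 32]{HR70})} Let $B$ be a Banach algebra with a bounded left approximate identity. Every null sequence in $B$ has the form $(ef_n)$, with $e\in B$ and $(f_n)$ a null sequence in $B$.
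\item {\rm(\cite{LRW73})} If $Q$ is an amenable locally compact group, then every closed ideal of finite codimension in $L^1(Q)$ has a bounded approximate identity.
\end{enumerate}
\end{theorem}

\section{Decomposition into right ideals}\label{s decomposition}

We write $G$ as a finite product of amenable subgroups, and attach a right ideal to each of them. Products of subgroups were used in a similar way in Willis's work on derivations \cite{Wi92b}.

\subsection{Structure of the group}
We recall some consequences of the structure theory of connected locally compact groups \cite{Iw49, MZ55}. The group $G^0$ has a largest closed amenable normal subgroup $R$, and $G^0/R$ is a semisimple Lie group with trivial centre and no compact factors. Let $\mathfrak s$ be its Lie algebra. If $\mathfrak s=0$, then $G$ is amenable and Theorem \ref{thm intro connected} follows from Theorem \ref{thm classical}. So we assume $\mathfrak s\neq0$.

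The group $G^0$ is the product of a compact normal subgroup and a continuous homomorphic image of a simply connected Lie group. By Levi's theorem, the universal covering map of $G^0/R$ therefore lifts to a continuous homomorphism into $G^0$. We use this lift to define $\exp:\mathfrak s\to G^0$.

Fix a Cartan involution $\vartheta$ and an Iwasawa decomposition $\mathfrak s=\mathfrak n\oplus\mathfrak a\oplus\mathfrak k$. Let $\mathcal Y$ consist of a basis of $\mathfrak n$ formed by restricted root vectors, together with its image under $\vartheta$. For $Y\in\mathcal Y$, let $U_Y=\exp(\mathbb RY)$. Fix $H\in\mathfrak a$ on which no restricted root vanishes, and put $h(t)=\exp(tH)$.

\begin{lemma}\label{lem structure}
There exist a closed amenable subgroup $Q\subset G$ and an integer $r$ such that:
\begin{enumerate}
\item every $g\in G$ has the form $n_1\cdots n_rq$, with $n_i\in\bigcup_YU_Y$ and $q\in Q$;
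\item $h(t)=n_1(t)\cdots n_r(t)$, where each $n_i$ is a continuous map from $\mathbb R$ to one of the groups $U_Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $s>0$,
\[ \begin{pmatrix}s&0\\0&s^{-1}\end{pmatrix}=\begin{pmatrix}1&0\\s^{-1}-1&1\end{pmatrix}\begin{pmatrix}1&1\\0&1\end{pmatrix}\begin{pmatrix}1&0\\s-1&1\end{pmatrix}\begin{pmatrix}1&-s^{-1}\\0&1\end{pmatrix}. \]
The corresponding identity in the universal cover of $\mathrm{SL}_2(\mathbb R)$ holds at $s=1$, and so for all $s>0$. Each pair $Y,\vartheta Y$ generates a copy of $\mathfrak{sl}_2(\mathbb R)$, and the elements $[Y,\vartheta Y]$ span $\mathfrak a$. This proves (2). Also $\exp\mathfrak n$ is the product, in a suitable order, of the groups $U_Y$ with $Y\in\mathfrak n$. So the elements of $\exp\mathfrak n\exp\mathfrak a$ are products of boundedly many elements of $\bigcup_YU_Y$.

The group $G$ acts on $\mathfrak s$ by conjugation. Let $Q$ consist of the elements whose action commutes with $\vartheta$. By the Iwasawa decomposition of $\mathrm{Aut}(\mathfrak s)$, the map
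\[ \mathfrak n\times\mathfrak a\times Q\to G,\qquad(X,X',q)\mapsto\exp(X)\exp(X')q \]
is a homeomorphism. This gives (1), and shows that $Q/(Q\cap G^0)\cong G/G^0$. Since $(Q\cap G^0)/R$ is compact, $Q$ is amenable.
\end{proof}

\subsection{The right ideals}
Let $\pi$ be the representation of $G$ on $L^1(G)/I$ by left translation. It is bounded and finite-dimensional, and $I=\{f\in L^1(G):\pi(f)=0\}$. As $\mathfrak s$ has no compact factors, $\pi$ is trivial on $\exp\mathfrak s$. Let $I_Q=\{k\in L^1(Q):\pi(k)=0\}$, viewed inside $M(G)$. Define
\begin{align*}
\mathcal R_Y&=\overline{\mathrm{span}}\,\{(1-n)f: n\in U_Y,\ f\in L^1(G)\},\\
J&=\overline{\mathrm{span}}\,\{kf:k\in I_Q,\ f\in L^1(G)\}.
\end{align*}
These are closed right ideals contained in $I$.

Each of them has a bounded left approximate identity. Indeed, let $e$ run through an approximate identity of norm one in $L^1(G)$. For $\mathcal R_Y$, take the elements $(1-\nu)e$, where $\nu$ is the image in $U_Y$ of the uniform probability measure on a long interval. These have norm at most $2$. For $J$, take the elements $ke$, where $k$ runs through the approximate identity of $I_Q$ given by Theorem \ref{thm classical}(2).

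\begin{proposition}\label{prop decomposition}
$I=J+\sum_{Y\in\mathcal Y}\mathcal R_Y$.
\end{proposition}

\begin{proof}
By the closed range theorem, it suffices to show that the adjoint of the sum map $J\oplus\bigoplus_Y\mathcal R_Y\to I$ is bounded below. Let $\phi_0$ be a continuous functional on $L^1(G)$ whose restrictions to $J$ and to each $\mathcal R_Y$ have norm at most $1$. We show that $\|\phi_0|_I\|\leq 4r+1$. Subtracting a Hahn--Banach extension of $\phi_0|_J$, we get a functional $\phi$ which vanishes on $J$ and has norm at most $2$ on each $\mathcal R_Y$.

Let $e\in L^1(G)$ have norm one. The bounded continuous function $q\mapsto\phi(qe)$ on $Q$ annihilates $I_Q$. Hence it equals $\ell(\pi(q))$ for a linear functional $\ell$ on $\mathrm{End}(L^1(G)/I)$. Write $g=n_1\cdots n_rq$ as in Lemma \ref{lem structure}(1). Then $\pi(g)=\pi(q)$, and the identity
\begin{equation}\label{eqn telescope}
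1-n_1\cdots n_r=\sum_{i=1}^r(1-n_i)n_{i+1}\cdots n_r
\end{equation}
gives
\[ |\phi(ge)-\ell(\pi(g))|=|\phi(ge)-\phi(qe)|\leq4r. \]
Integrating against $f\in I$, we obtain $|\phi(fe)|\leq4r\|f\|$. Letting $e$ run through an approximate identity gives $\|\phi|_I\|\leq4r$.
\end{proof}

\section{Factorization}\label{s factorization}

A sum $\sum u_iv_i$ equals the single product $(\sum u_i)(\sum v_i)$ when $u_iv_j=0$ for $i\neq j$. We arrange this by giving the pairs $(u_i,v_i)$ disjoint frequency ranges along $h(\mathbb R)$. There is room to do so because translation by $U_Y$ moves any element of $\mathcal R_Y$ to high frequencies.

We regard $k\in L^1(\mathbb R)$ as a measure on $G$ through $h$. This is a contractive algebra homomorphism. Fix $p\in L^1(\mathbb R)$ whose Fourier transform $\widehat p$ equals $1$ on $[-1,1]$ and is supported on $[-2,2]$. Let $M=\|p\|_{L^1(\mathbb R)}$ and $p_{\lambda}(t)=\lambda p(\lambda t)$. Then $p_{\lambda}f\to f$ as $\lambda\to\infty$, for every $f\in L^1(G)$.

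\subsection{Orthogonal factors}
The following is Mautner's argument \cite{Ma57}, carried out in $L^1(G)$.

\begin{lemma}\label{lem mautner}
For $k\in L^1(\mathbb R)$ and $f\in\mathcal R_Y$, we have $\|k\exp(\tau Y)f\|\to0$ as $\tau\to\infty$.
\end{lemma}

\begin{proof}
Write $n(\tau)=\exp(\tau Y)$ and $[H,Y]=cY$, so that $c\neq0$. By density, we may assume that $f=(1-n(s))f'$. For large $\tau$, define $t$ by $e^{ct}\tau=\tau+s$. Then $t\to0$, and $n(\tau+s)=h(t)n(\tau)h(-t)$. Hence
\begin{align*}
\|kn(\tau)f\|&=\|kn(\tau)f'-kh(t)n(\tau)h(-t)f'\|\\
&\leq\|k-kh(t)\|\,\|f'\|+\|k\|\,\|f'-h(-t)f'\|.
\end{align*}
Both terms tend to $0$, by continuity of translation in $L^1(\mathbb R)$ and in $L^1(G)$.
\end{proof}

\begin{proposition}\label{prop orthogonal}
Let $f_1,\ldots,f_s\in\bigcup_Y\mathcal R_Y$. There exist $u_i,v_i\in I$ such that
\[ u_iv_i=f_i,\qquad u_iv_j=0\ \ (i\neq j),\qquad u_ip=pv_i=0. \]
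\end{proposition}

\begin{proof}
We start with an approximate factorization.

\medskip\noindent
{\it Claim:} Let $f\in\mathcal R_Y$ and $\lambda>0$. There exist $k\in L^1(\mathbb R)$, with $\widehat k$ compactly supported in $\{|\xi|\geq\lambda\}$, and elements $u\in\mathcal R_Yk$ and $v\in kI$, such that
\[ \|u\|,\|v\|\leq4M\|f\|^{1/2},\qquad\|f-uv\|\leq\|f\|/4. \]

\noindent
{\it Proof of Claim:} By scaling, assume $\|f\|=1$. Let $\delta>0$. By Lemma \ref{lem mautner}, choose $n\in U_Y$ with $\|p_{\lambda}nf\|\leq\delta$. Then choose $\lambda'>\lambda$ with $\|p_{\lambda'}nf-nf\|\leq\delta$. The function $k=p_{\lambda'}-p_{\lambda}$ satisfies the support condition, and $\|k\|\leq2M$. We have $\|knf-nf\|\leq2\delta$, and so
\[ \|n^{-1}k^2nf-f\|\leq2\delta(1+2M). \]
Choose $e\in\mathcal R_Y$ with $\|e\|\leq2$ and $\|ef-f\|\leq\delta$. Put $u=en^{-1}k$ and $v=knf$. Then $\|f-uv\|\leq\delta+4\delta(1+2M)$, which is at most $1/4$ for small $\delta$.

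\medskip
The remainder $f-uv$ again lies in $\mathcal R_Y$. Apply the Claim to $f_1,\ldots,f_s$ in turn, then to their remainders in turn, and so on. At each application, take $\lambda>2$ so large that $(-\lambda,\lambda)$ contains the supports of all Fourier transforms $\widehat k$ used before. This gives
\[ f_i=\sum_{l\geq0}u_{i,l}v_{i,l},\qquad\|u_{i,l}\|,\|v_{i,l}\|\leq4M\|f_i\|^{1/2}2^{-l}. \]
The supports are disjoint from each other and from that of $\widehat p$. Hence $u_{i,l}v_{j,l'}=0$ for $(i,l)\neq(j,l')$, and $u_{i,l}p=pv_{i,l}=0$. Take $u_i=\sum_lu_{i,l}$ and $v_i=\sum_lv_{i,l}$.
\end{proof}

\subsection{Factorization of null sequences}

\begin{theorem}\label{thm connected}
For every null sequence $(f_n)$ in $I$, there exist $a\in I$ and a null sequence $(b_n)$ in $I$ with $f_n=ab_n$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop decomposition} and the open mapping theorem, $(f_n)$ is a sum of null sequences in $J$ and in the $\mathcal R_Y$. Apply Theorem \ref{thm classical}(1) once in each $\mathcal R_Y$ and twice in $J$. We get
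\begin{equation}\label{eqn cohen}
f_n=cd\,j_n+\sum_Ye_Yf_{Y,n},
\end{equation}
where $c,d\in J$, $e_Y\in\mathcal R_Y$, and $(j_n)$, $(f_{Y,n})$ are null sequences in $I$.

Since $\widehat p(0)=1$, we have
\[ d-p^2d=\int_{\mathbb R}(p*p)(t)\,(1-h(t))d\ \mathrm{d}t. \]
By Lemma \ref{lem structure}(2) and (\ref{eqn telescope}), it follows that $d-p^2d=\sum_Ye'_Y$ with $e_Y'\in\mathcal R_Y$. Apply Proposition \ref{prop orthogonal} to the list of all $e_Y$ and $e'_Y$, and write the resulting factorizations as $e_Y=u_Yv_Y$ and $e'_Y=u'_Yv'_Y$. Set
\[ a=cp+\sum_Y(u_Y+cu'_Y),\qquad w=pd+\sum_Yv'_Y. \]
Both elements lie in $I$. The orthogonality relations give
\[ av_Y=e_Y,\qquad aw=cp^2d+c\sum_Ye'_Y=cd. \]
By (\ref{eqn cohen}), we may take $b_n=wj_n+\sum_Yv_Yf_{Y,n}$.
\end{proof}

\begin{corollary}\label{cor criterion}
Let $G$ be a Lie group with $G/G^0$ linear. The following are equivalent:
\begin{enumerate}
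\item $G/G^0$ is amenable;
\item every closed ideal of finite codimension in $L^1(G)$ factors;
\item $L^1_0(G)$ factors.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem \ref{thm connected} shows that (1) implies (2), and (3) is a case of (2). As $G/G^0$ is discrete, (3) implies (1) by (\ref{eqn quotient}) and Corollary \ref{cor classes}.
\end{proof}

\subsection{The remaining groups}
Our results do not classify all groups whose augmentation ideal factors. In particular, we do not know the answer to the following.

\begin{question}
Is a discrete group $G$ amenable whenever $\ell^1_0(G)$ factors?
\end{question}

The proof of Theorem \ref{thm irreducible} uses the free subgroup only to produce one regular element in the ideal. It therefore excludes every group having a quotient with a thin subset and a regular element of augmentation zero.

\end{document}
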